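\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Quasi-Projective Moduli via Chow Forms]{Chow Forms and Quasi-Projectivity of the Moduli of Polarized klt Good Minimal Models}
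\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang proved that the moduli space of polarized klt good minimal models has quasi-projective normalization. We give a short proof, which shows that the moduli space itself is quasi-projective. We map a complete linear system on each model to the moduli space of stable pairs and take the Chow form of the image. Neither weak positivity nor Gabber's Extension Theorem is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed and has characteristic zero. Unless stated otherwise, schemes and algebraic spaces are of finite type over $k$, and a point is a $k$-point.

\vspace*{15pt}

Moduli spaces of polarized varieties are usually constructed as algebraic spaces, and they can fail to be quasi-projective even when all the varieties are smooth \cite{Kol06}. For stable pairs, which are polarized by the log canonical divisor, the moduli space is proper, and the Nakai--Moishezon criterion can be used to show that it is projective \cite{Kol90,Fuj18,KP17,Kol23}. That criterion does not apply to non-proper spaces. Viehweg developed the theory of weak positivity to treat polarized manifolds with semiample canonical bundle \cite{Vie95}. For certain klt Calabi--Yau fibrations over curves, quasi-projectivity after seminormalization is due to Hashizume and Hattori \cite{HH25,Hat26}.

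In every Kodaira dimension, Jiang \cite{Jia23} constructed a coarse moduli space $G_{klt}(d,u,\sigma)$ of polarized klt good minimal models (see Definition~\ref{def:functor}). The main theorem of \cite{Jia26} says that its normalization is quasi-projective, and that the space itself is quasi-projective provided that its non-normal locus is proper. We give a simpler proof, which also removes this proviso.

\begin{thm}[= Theorem \ref{thm:main'}]\label{thm:main}
The moduli space $G_{klt}(d,u,\sigma)$ is a quasi-projective scheme. In particular, so is its normalization.
\end{thm}

The proof in \cite{Jia26} follows Viehweg's method. It stratifies the base and uses weak semistable reduction and the minimal model program to extend direct image sheaves to nef bundles on compactified covers of the strata. Gabber's Extension Theorem then gives weak positivity, fiber products bring in the polarization, and Viehweg's ampleness criterion is applied on a finite normal cover of the moduli space. The normalization appears in the conclusion because ampleness on a non-proper space need not descend from its normalization \cite[Proposition 2]{Kol11}.

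We replace these steps by writing down a quasi-finite morphism from $G_{klt}(d,u,\sigma)$ to a projective scheme. The tool is the following elementary case of the classical construction of Chow coordinates. It requires neither normality nor properness of the base.

\begin{prop}[see Proposition \ref{prop:chow'}]\label{prop:chow}
For each $N$ there is a disjoint union $C$ of projective spaces with the following property. Let $P\to S$ be a projective bundle, and let $\phi:P\to\bP^N$ be a morphism that is non-constant on every fiber $P_s$. Then there is a morphism $c_\phi:S\to C$, compatible with base change, such that the point $c_\phi(s)$ determines the subset $\phi(P_s)\subset\bP^N$.
\end{prop}

\noindent\textbf{Sketch of the proof of Theorem~\ref{thm:main}.}
On each polarized model $(X,A)$ take the very ample line bundle $L=(\cO_X(aK_X)\otimes A)^{b}$, with $a$ and $b$ fixed. Since $X$ is klt and $K_X$ is nef, one small $\epsilon>0$ makes $(X,\epsilon D)$ a stable pair for \emph{every} $D\in|L|$. So the whole projective space $|L|$ maps to the moduli space of stable pairs $\SP\subset\bP^N$. Send $(X,A)$ to the Chow form of the image. Any one point of the image determines $X$ and $L$, and hence determines $A$ up to $b$-torsion. The resulting morphism on $G_{klt}(d,u,\sigma)$ is therefore quasi-finite, and Zariski's Main Theorem finishes the proof.

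\vspace*{10pt}
\noindent\textbf{Inputs and earlier ideas.}
Apart from the existence of $G_{klt}(d,u,\sigma)$, the one deep result that we quote is the existence of a projective moduli space of stable pairs (Theorem~\ref{thm:SP}). Like the argument of \cite{Jia26}, it rests on the minimal model program and on semipositivity over projective bases; it also uses boundedness and gluing of slc pairs. It concerns a proper moduli space and a canonical polarization. The two difficulties in Theorem~\ref{thm:main} are that $G_{klt}(d,u,\sigma)$ is not proper, and that $A$ singles out no divisor, so that there is no evident map to $\SP$. These are what Sections~\ref{sec:chow} and~\ref{sec:moduli} overcome. No result of \cite{Jia26} is used, and we do not reprove the weak positivity theorems that serve as intermediate steps there.

Replacing a polarization by a divisor with small coefficient is a well-known way to obtain compact moduli spaces of pairs \cite{Ale02,Laz16,KX20,Bir22}; for functorial choices of such a divisor see also \cite{FDR26}. A uniform bound for lc thresholds in $|L|$ is used in \cite{Vie95,Jia26} as well. The proofs in \cite{HH25,Hat26} also go through a quasi-finite morphism to a projective scheme, in their case a moduli space of quasimaps. Chow forms go back to Cayley and to \cite{CW37}; for families see \cite[\S5.4]{MFK94}. What is new here, to our knowledge, is to use the Chow form of the image of the entire linear system to return from pairs to polarized varieties.

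\section{Preliminaries}

\subsection{Locally stable families}

We follow \cite{KM98} for singularities of pairs and \cite{Kol23} for families.

\begin{defn}[Family of klt varieties]
A \emph{family of klt varieties} over a reduced scheme $T$ is a flat projective morphism $X\to T$ such that the geometric fibers are connected klt varieties and $K_{X/T}$ is $\bQ$-Cartier.
\end{defn}

These are the projective locally stable families with connected klt fibers and no boundary. They are preserved by base change to reduced schemes. If $aK_{X/T}$ is Cartier, then the line bundle $\cO_X(aK_{X/T})$ commutes with base change.

The next lemma is standard; compare \cite[Lemma 8.10]{KP17}.

\begin{lemma}\label{lem:lct}
Let $X\to T$ be a family of klt varieties, and let $D\subset X$ be a relative effective Cartier divisor. Then there is a rational number $0<\epsilon<1$ such that all geometric fibers $(X_t,\epsilon D_t)$ are klt.
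\end{lemma}

\begin{proof}
By Noetherian induction, it suffices to find $\epsilon$ over some nonempty open subset of $T$. So we may assume that $T$ is smooth and irreducible, and then $X$ is normal. Take a log resolution $g:Y\to X$ of $(X,D)$ and write
\[
K_{Y/T}=g^*K_{X/T}+\sum a_iE_i,\qquad g^*D=\sum b_iE_i.
\]
By generic smoothness, after shrinking $T$ every $E_i$ surjects onto $T$, the map $g$ restricts to a log resolution of every geometric fiber $(X_t,D_t)$, the divisor $\sum E_i$ restricts to a reduced snc divisor on $Y_t$, and both formulas restrict to $Y_t$. As $X_t$ is klt, all $a_i>-1$. Any rational $0<\epsilon<1$ with $\epsilon b_i<1+a_i$ for all $i$ will do.
\end{proof}

\subsection{Moduli of stable pairs}

A \emph{stable pair} is a projective slc pair $(X,\Delta)$ with $K_X+\Delta$ ample. We consider boundaries $\Delta=\epsilon D$, where $D$ is an effective integral divisor that need not be reduced.

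\begin{thm}[{\cite[Theorems 4.1 and 8.2]{Kol23}, \cite[Theorem 1.1]{KP17}}]\label{thm:SP}
Fix an integer $d\geq1$ and rational numbers $0<\epsilon<1$ and $v>0$. Stable pairs $(X,\epsilon D)$ with $\dim X=d$ and $(K_X+\epsilon D)^d=v$ have a projective coarse moduli scheme $\SP=\SP(\epsilon,d,v)$.
\end{thm}

We use this only in the following situation. Let $X\to T$ be a family of $d$-dimensional klt varieties, and let $D\subset X$ be a relative effective Cartier divisor. Suppose that the geometric fibers $(X_t,\epsilon D_t)$ are klt and that $K_{X_t}+\epsilon D_t$ is ample of volume $v$. Then $(X,\epsilon D)\to T$ is a stable family in the sense of \cite[4.7]{Kol23}, so it defines a morphism $T\to\SP$. This morphism depends only on the isomorphism class of the family, and it commutes with base change to reduced schemes. Two points $t,t'$ have the same image if and only if $(X_t,D_t)\simeq(X_{t'},D_{t'})$.

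\subsection{Resultants}

Let $r,e\geq1$. The \emph{resultant} $\Res(H_0,\dots,H_r)$ of $r+1$ forms of degree $e$ in $x_0,\dots,x_r$ is an integer polynomial in their coefficients with the following properties; see \cite[Chapter 13, \S1]{GKZ94} or \cite{Jou91}.
\begin{enumerate}
\item[(R1)] For forms over $k$, it vanishes if and only if the $H_i$ have a common zero in $\bP^r$.
\item[(R2)] It is homogeneous of total degree $(r+1)e^r$. Over any ring, a linear substitution $g$ of the variables multiplies it by $\det(g)^{e^{r+1}}$.
\end{enumerate}

\subsection{Zariski's Main Theorem}

\begin{lemma}\label{lem:ZMT}
Let $G$ be a separated algebraic space, and let $\gamma:G\to Y$ be a morphism to a projective scheme. If $\gamma$ has finite fibers on $k$-points, then $G$ is a quasi-projective scheme.
\end{lemma}

\begin{proof}
The morphism $\gamma$ is separated and quasi-finite, hence quasi-affine by Zariski's Main Theorem for algebraic spaces \cite[Theorem 7.2.10]{Ols16}. So $G$ is a scheme, and the pullback of an ample line bundle on $Y$ is ample on $G$.
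\end{proof}

\section{Chow Forms of Images of Projective Spaces}\label{sec:chow}

Fix $N$. For $r,e\geq1$, let $\xi=(\xi_{ij})$ be an $(r+1)\times(N+1)$ matrix of variables, whose rows we regard as linear forms on $\bP^N$. Let $C_{r,e}$ be the projective space of nonzero forms $R(\xi)$ of degree $(r+1)e^r$, taken up to scalars. Set $C:=\coprod_{r,e\geq1}C_{r,e}$, a scheme locally of finite type. To a point $[R]\in C$ we attach the set
\[
Z([R]):=\{y\in\bP^N\mid R(\xi)=0\text{ for every matrix }\xi\text{ over }k\text{ with }\xi y=0\}.
\]

\begin{prop}\label{prop:chow'}
Let $P\to S$ be the projectivization of a vector bundle, and let $\phi:P\to\bP^N$ be a morphism that is non-constant on every fiber $P_s$. One can attach to these data a morphism $c_\phi:S\to C$ so that the following hold.
\begin{enumerate}
\item If $q:S'\to S$ is a morphism, $P'\simeq P\times_SS'$ is an isomorphism over $S'$, and $\phi'$ is the composite $P'\to P\to\bP^N$, then $c_{\phi'}=c_\phi\circ q$.
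\item $Z(c_\phi(s))=\phi(P_s)$ for every point $s\in S$.
\end{enumerate}
\end{prop}

\begin{proof}
Over a small connected affine open set $U\subset S$, we can identify $P$ with $\bP^r\times U$ and $\phi^*\cO(1)$ with $\cO(e)$. Here $r,e\geq1$, because $\phi$ is non-constant on the fibers. Then $\phi=(F_0:\dots:F_N)$ for forms $F_j\in\cO(U)[x_0,\dots,x_r]$ of degree $e$. Put
\begin{equation}\label{eq:chow}
R(\xi):=\Res\Bigl(\sum_j\xi_{0j}F_j,\ \dots,\ \sum_j\xi_{rj}F_j\Bigr)\in\cO(U)[\xi].
\end{equation}
By (R1), the specialization $R_s$ at a point $s\in U$ satisfies
\begin{equation}\label{eq:zero}
R_s(\xi)=0\quad\Longleftrightarrow\quad \xi y=0\text{ for some }y\in\phi(P_s).
\end{equation}
The set $\phi(P_s)$ is closed of dimension at most $r$, so $r+1$ general linear forms have no common zero on it. Hence $R_s\neq0$ for every $s$, and the coefficients of $R$ define a morphism $U\to C_{r,e}$.

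Locally on $U$, a different choice of the two identifications replaces every $F_j$ by $\lambda\cdot(F_j\circ g)$, for some $\lambda\in\cO(U)^*$ and $g\in\GL_{r+1}(\cO(U))$. By (R2), this multiplies $R$ by a unit. So the local morphisms are independent of the choices, and they glue to a morphism $c_\phi:S\to C$.

(1). Formula \eqref{eq:chow} commutes with base change, and we have just seen that the choice of coordinates does not matter.

(2). The inclusion $\phi(P_s)\subset Z([R_s])$ follows from \eqref{eq:zero}. Suppose that $y\notin\phi(P_s)$. The linear forms vanishing at $y$ have no base point on $\phi(P_s)$, so $r+1$ general ones have no common zero there. They are the rows of a matrix $\xi$ with $\xi y=0$ and $R_s(\xi)\neq0$. Thus $y\notin Z([R_s])$.
\end{proof}

\section{Quasi-Projectivity of the Moduli Space}\label{sec:moduli}

We first recall the moduli problem of \cite{Jia23,Jia26}. Fix an integer $d\geq1$, a number $u\in\bQ^{>0}$ and a polynomial $\sigma\in\bQ[t]$.

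\begin{defn}[Polarized good minimal models]
A \emph{$(d,u,\sigma)$-polarized good minimal model} is a connected projective klt variety $X$ of dimension $d$ with a line bundle $A$, subject to the following conditions.
\begin{enumerate}
\item $K_X$ is semiample, and $A$ is relatively ample for the contraction defined by $K_X$.
\item $\vol(A|_F)=u$ for a general fiber $F$ of this contraction.
\item $(K_X+tA)^d=\sigma(t)$.
\end{enumerate}
\end{defn}

\begin{defn}[Moduli functor]\label{def:functor}
For a reduced scheme $S$, an object of $\fG_{klt}(d,u,\sigma)(S)$ is a family of klt varieties $X\to S$ with a line bundle $A$ on $X$, whose geometric fibers are $(d,u,\sigma)$-polarized good minimal models. An isomorphism $(X,A)\to(X',A')$ is an $S$-isomorphism $\alpha:X\to X'$ such that $\alpha^*A'$ and $A$ differ by the pullback of a line bundle on $S$.
\end{defn}

\begin{thm}[{\cite[Theorem A.5]{Jia23}}]\label{thm:existence}
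The stack $\fG_{klt}(d,u,\sigma)$ is Deligne--Mumford, separated and of finite type. It has a coarse moduli space $G_{klt}(d,u,\sigma)$, which is a separated algebraic space.
\end{thm}

As in \cite{Jia26}, the moduli problem is posed on reduced schemes, so the stack and its coarse space carry their reduced structures.

\begin{thm}\label{thm:main'}
The moduli space $G_{klt}(d,u,\sigma)$ is a quasi-projective scheme. In particular, so is its normalization.
\end{thm}

\begin{proof}
Write $\fG$ for the stack and $G$ for its coarse space. Choose an \'etale surjection $S\to\fG$ from a reduced affine scheme, given by a family $f:(X,A)\to S$. Every $(d,u,\sigma)$-polarized good minimal model is a fiber of $f$.

\smallskip
\textit{Step 1.} We choose a linear system on each fiber.

For each $s$, the divisor $K_{X_s}$ is the pullback of an ample $\bQ$-divisor under a contraction for which $A_s$ is relatively ample. So $aK_{X_s}+A_s$ is ample for $a\gg0$. The locus in $S$ where $aK_{X_s}+A_s$ is ample is open, and it grows with $a$ because $K_{X_s}$ is nef. Hence one integer $a>0$ works for all $s$, and we may take it so that $aK_{X/S}$ is Cartier. For $b\gg0$, the line bundle
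\[
L:=\bigl(\cO_X(aK_{X/S})\otimes A\bigr)^{b}
\]
is very ample and has no higher cohomology on every fiber. Then $f_*L$ is locally free and commutes with base change.

Let $P\to S$ be the bundle of lines in $f_*L$. It is a reduced scheme, whose points are the pairs $(s,D)$ with $D\in|L_s|$. The tautological section of $L\boxtimes\cO_P(1)$ on $X\times_SP$ is nonzero on each fiber over $P$, and these fibers are integral. So its zero scheme $\cD$ is a relative effective Cartier divisor, with fiber $D$ over $(s,D)$. The formation of $(P,\cD)$ commutes with base change, and it is unaffected by twisting $L$ with a line bundle from the base.

\smallskip
\textit{Step 2.} We map $P$ to the moduli space of stable pairs.

Apply Lemma~\ref{lem:lct} to $\cD\subset X\times_SP\to P$. It gives a rational number $0<\epsilon<1$ such that all the fibers $(X_s,\epsilon D)$ are klt. The divisor
\[
K_{X_s}+\epsilon D\sim_{\bQ}(1+\epsilon ab)K_{X_s}+\epsilon bA_s
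\]
is ample, because $K_{X_s}$ is nef and $D$ is ample. Its volume is
\[
v:=(1+\epsilon ab)^d\,\sigma\Bigl(\frac{\epsilon b}{1+\epsilon ab}\Bigr),
\]
which does not depend on $(s,D)$. Theorem~\ref{thm:SP} now gives a morphism
\[
\phi:P\to\SP(\epsilon,d,v)\subset\bP^N,\qquad (s,D)\mapsto[(X_s,\epsilon D)].
\]

\smallskip
\textit{Step 3.} We prove the following finiteness statement.
\begin{enumerate}
\item[$(*)$] For each $y\in\bP^N$, the triples $(X_s,A_s,D)$ with $\phi(s,D)=y$ fall into finitely many isomorphism classes.
\end{enumerate}

Suppose that $\phi(s,D)=\phi(s',D')$. Then there is an isomorphism $\alpha:X_s\to X_{s'}$ with $\alpha^*D'=D$, and so $\alpha^*L_{s'}\simeq L_s$. Since $\alpha$ preserves the canonical class, $\alpha^*A_{s'}^b\simeq A_s^b$. Therefore
\[
(X_{s'},A_{s'},D')\simeq(X_s,A_s\otimes\eta,D)\quad\text{for some }\eta\in\Pic(X_s)[b].
\]
The $b$-torsion subgroup $\Pic(X_s)[b]\simeq H^1_{\text{\'et}}(X_s,\mu_b)$ is finite, which proves $(*)$.

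It follows that $\phi$ is non-constant on every $P_s=|L_s|$. Indeed, $|L_s|$ is infinite, while $\Aut(X_s,A_s)$ is finite by Theorem~\ref{thm:existence}. So the triples $(X_s,A_s,D)$ with $D\in|L_s|$ represent infinitely many isomorphism classes. Proposition~\ref{prop:chow'} therefore applies, and gives a morphism $c=c_\phi:S\to C$. Its image lies in a finite union $C'$ of the projective spaces $C_{r,e}$.

\smallskip
\textit{Step 4.} We descend $c$ to $G$ and conclude.

The scheme $S':=S\times_{\fG}S$ is \'etale over $S$, hence reduced. Let $q_1,q_2:S'\to S$ be the projections. The two pullbacks of the family $(X,A)$ to $S'$ are isomorphic, and the isomorphism identifies the two pullbacks of $L$ up to a line bundle from $S'$. By Step~1 it identifies the two pullbacks of $(P,\cD)$, and hence also those of the moduli map $\phi$. Proposition~\ref{prop:chow'}.(1) gives $c\circ q_1=c\circ q_2$. So $c$ descends to $\fG$, and by the universal property of the coarse space it induces a morphism
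\[
\gamma:G\to C'.
\]

Fix $s\in S$ and a point $y\in\phi(P_s)$. If $c(s')=c(s)$, then $\phi(P_{s'})=\phi(P_s)$ by Proposition~\ref{prop:chow'}.(2). Hence $y=\phi(s',D')$ for some $D'\in|L_{s'}|$. By $(*)$, only finitely many isomorphism classes $(X_{s'},A_{s'})$ have this property. Thus $\gamma$ has finite fibers, and $G$ is a quasi-projective scheme by Lemma~\ref{lem:ZMT}. The normalization of $G$ is finite over $G$, so it is quasi-projective too.
\end{proof}

\begin{rem}
The argument depends on $\phi$ being defined on all of $|L_s|$, including its non-reduced members. If the forms $F_j$ had a common zero on some fiber, the resultant \eqref{eq:chow} would vanish identically at the corresponding point of $S$. This is where the klt hypothesis is used. If $X$ is lc but not klt, then $(X,\epsilon D)$ fails to be lc for every $\epsilon>0$ as soon as $D$ contains an lc center of $X$.
\end{rem}

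\end{document}
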